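\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spf}{Spf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{A short proof of the Manin--Mumford theorem for $p$-divisible formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of a theorem of Serban: if a closed formal subscheme of a $p$-divisible formal group is approached by infinitely many torsion points, then it contains a torsion translate of a positive-dimensional formal subgroup. The proof is a single Noetherian induction on ideals. It needs no irreducible components, no stabilizer scheme and no distinction between finite and infinite stabilizers. It also yields the full Manin--Mumford and Tate--Voloch statements for every $p$-divisible formal group, which answers a question of Serban.
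\end{abstract}

\maketitle

\section{Introduction}
The torsion points on a subvariety of a torus or of an abelian variety in characteristic zero lie on finitely many torsion translates of algebraic subgroups inside that subvariety. This statement, the Manin--Mumford Conjecture, is found for curves in tori in a paper of S. Lang \cite{Lan65} and was proved for abelian varieties by M. Raynaud \cite{Ray83}. Over a $p$-adic field, J. Tate and J. F. Voloch \cite{TV96} predicted in addition that all other torsion points keep a positive distance from the subvariety.

Both statements make sense for formal groups. Let $R$ be a complete discrete valuation ring of mixed characteristic $(0,p)$, for instance a complete discretely valued subring of $\calO_{\IC_p}$, and let $K=R[1/p]$. Let $\calF=\Spf(R[[t_1,\ldots,t_n]])$ be a $p$-divisible formal Lie group. If $X\subset\calF$ is the closed formal subscheme cut out by an ideal $I_X$, the distance from $X$ to a point $x$ of the open unit polydisk is
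$$d(X,x):=\max_{f\in I_X}|f(x)|.$$
The values of integral power series at the torsion points of a formal torus were studied by P. Monsky \cite{Mon81}. V. Serban treated formal tori and powers of Lubin--Tate groups in \cite{Ser18}, and then obtained the following general result.

\begin{theorem}[{\cite[Theorem 1.1]{Ser20}}]\label{thm:main}
For every closed formal subscheme $X\subset\calF$ over $R$, exactly one of the following holds.
\begin{enumerate}
\item For some $\varepsilon>0$, only finitely many $x\in\calF[p^\infty]$ satisfy $d(X,x)<\varepsilon$.
\item Infinitely many torsion points lie on $X$, and over a finite extension of $R$ the subscheme $X$ contains a torsion translate of a formal subgroup of positive dimension.
\end{enumerate}
\end{theorem}

As in \cite[Lemma 2.3]{Ser20}, a \emph{formal subgroup} is a closed formal subgroup scheme. Ours will be flat, and dimension means relative dimension. Smoothness cannot be required, as we explain in Section \ref{sec:remarks}.

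The purpose of this note is to give a simpler proof of Theorem \ref{thm:main}. With no further work, the argument gives a sharper statement.

\begin{theorem}\label{thm:strong}
For every closed formal subscheme $X\subset\calF$ over $R$ there exist $\varepsilon>0$ and, over a finite extension of $R$, finitely many torsion translates $x_i+H_i\subset X$ of formal subgroups, such that every $x\in\calF[p^\infty]$ with $d(X,x)<\varepsilon$ lies on one of the $x_i+H_i$.
\end{theorem}

Serban asked for which $\calF$ this conclusion holds \cite[Question 3.1]{Ser20}, having proved it for the groups of \cite{Ser18}. We know of no earlier proof for general $\calF$.

The proof in \cite{Ser20}, and its extension to division points in \cite{Ser21}, follow a method of J. Boxall \cite{Box95}; see also \cite{Vol96} and \cite[Section 4.1]{Cor13} for its use in questions of $p$-adic proximity. One breaks $X$ into irreducible components and distinguishes two cases. If the stabilizer of $X$ is infinite, one shows by a dimension argument that it is a formal scheme. If it is finite, one finds Galois conjugates of torsion points which differ by a point $y$ of a fixed large order, and passes to the intersection of $X$ with its translate by $y$, which has smaller dimension. In the classical setting one would first divide by the stabilizer, but for formal groups this meets the obstacles described in \cite[Section 3]{Ser20}.

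We keep from Boxall and Serban the idea of comparing a point with a Galois conjugate. The simplification is to form the quotient on torsion points only, where it is just a quotient of abelian groups. Let $S\subset\calF[p^\infty]$ be the group of translations preserving the \emph{ideal} of $X$. The distance to $X$ is then a Galois-invariant function on $\calF[p^\infty]/S$, and we apply Boxall's lemma to this Galois module. It no longer matters whether $S$ is finite or representable, and differences of order $p$ suffice. Since we only need the ideal to grow, and not the dimension to drop, irreducible components disappear as well. From the theory of $p$-divisible groups we use nothing but the structure of $\calF[p^\infty]$ as an abelian group. The rigid analytic results of \cite[Section 4]{Ser20} are not considered here.

\section{Torsion points near formal subschemes}\label{sec:proof}
Let $\pi$ be a uniformizer of $R$ and $k$ the residue field. Fix an algebraic closure $\Kbar$ of $K$, with absolute value $|\cdot|$ and residue field $\kbar$. The letter $L$ always denotes a finite extension of $K$ in $\Kbar$, with valuation ring $\calO_L$, uniformizer $\pi_L$, residue field $k_L$ and absolute Galois group $\Gal(L)$. We write $F(t,u)$ for the commutative group law of $\calF$, where $t=(t_1,\ldots,t_n)$, and $+$ for the induced addition of points. The torsion points are algebraic over $K$ and form a group
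$$T:=\calF[p^\infty]\cong(\IQ_p/\IZ_p)^h,$$
where $h$ is the height of $\calF$ \cite[Section 2]{Tat67}. By Pontryagin duality, every quotient of $T$ is isomorphic to $(\IQ_p/\IZ_p)^r$ for some $r\leq h$.

We work in the ring
$$A:=\bigcup_L\calO_L[[t]].$$
Neither $A$ nor $T$ changes when $K$ is replaced by a finite extension. The group $\Gal(K)$ acts on $A$ through the coefficients, and $y\in T$ acts by $\tau_yf:=f(F(t,y))$. Thus $(\tau_yf)(x)=f(x+y)$ and $\sigma\tau_y=\tau_{\sigma y}\sigma$. For an ideal $I\subset A$ and $x\in T$, put
$$d_I(x):=\sup_{f\in I}|f(x)|,\qquad Z(I):=\{x\in T\mid d_I(x)=0\}.$$
The supremum may be taken over any set of generators of $I$. In particular $d(X,x)=d_{I_XA}(x)$.

We need three lemmas. The first allows Noetherian induction in $A$. Call $I$ \emph{saturated} if $pf\in I$ implies $f\in I$.

\begin{lemma}\label{lem:noether}
Every saturated ideal $I\subset A$ is finitely generated. Hence saturated ideals satisfy the ascending chain condition.
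\end{lemma}
\begin{proof}
Since $\kbar[[t]]$ is Noetherian, there are $f_1,\ldots,f_m\in I$ such that the reduction of any $f\in I$ can be written $\bar f=\sum g_i\bar f_i$ with $g_i\in\kbar[[t]]$. Let $L$ contain the coefficients of the $f_i$, and let $f\in I_L:=I\cap\calO_L[[t]]$. Applying a $k_L$-linear projection $\kbar\to k_L$ to all coefficients, we may take $g_i\in k_L[[t]]$. For lifts $\tilde g_i\in\calO_L[[t]]$ we get
$$f-\sum\tilde g_if_i\in I\cap\pi_L\calO_L[[t]]=\pi_LI_L,$$
because $I$ is saturated. By Nakayama's lemma the $f_i$ generate $I_L$. This holds for all large $L$, so they generate $I$. The last assertion follows because the union of a chain of saturated ideals is saturated.
\end{proof}

The next lemma says, when $S=0$, that $\calF$ has finitely many $K$-rational torsion points. Its proof rests on the principle behind Minkowski's lemma on finite matrix groups: an operator congruent to $1$ modulo $\pi$ has eigenvalues congruent to $1$ modulo $\pi$.

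\begin{lemma}\label{lem:fixed}
Let $S\subset T$ be a $\Gal(K)$-stable subgroup. Then $\Gal(K)$ fixes only finitely many elements of $T/S$.
\end{lemma}
\begin{proof}
Let $x\in T$ have fixed image in $T/S$, of order $q>1$. It suffices to bound $q$.

Put $L=K(x)$ and choose a $k$-linear projection $k_L\to k$. As $\calO_L$ is free over $R$, the projection lifts to an $R$-linear map $\lambda:\calO_L\to R$. Then $\lambda(\pi_L\calO_L)\subset\pi R$, and after scaling by a unit $\lambda(1)=1$. The $K$-embeddings $\sigma:L\to\Kbar$ form a basis of $\Hom_K(L,\Kbar)$, so $\lambda=\sum a_\sigma\sigma$ with $a_\sigma\in\Kbar$ and $\sum a_\sigma=1$. Consider the operator
$$D:=\sum_\sigma a_\sigma(\tau_{\sigma x}-1).$$
For $f\in A$, expand $f(F(t,u))=f(t)+\sum_{\alpha\neq0}f_\alpha(t)u^\alpha$. Then $Df=\sum_{\alpha\neq0}\lambda(x^\alpha)f_\alpha$, and so $DA\subset\pi A$.

Choose a character $\chi:T\to\Kbar^\times$, trivial on $S$, such that $\omega:=\chi(x)$ has order $q$. Since $\chi(\sigma x)=\omega$ for all $\sigma$, we have $D\chi=(\omega-1)\chi$ as functions on $T$. Let $N$ be the finite group generated by the conjugates of $x$. By polynomial interpolation, some $f\in A$ agrees on $N$ with $c\chi$ for a constant $c\neq0$. Therefore
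$$|c(\omega-1)^j|=|(D^jf)(0)|\leq|\pi|^j\qquad\text{for all }j\geq 1,$$
which forces $|\omega-1|\leq|\pi|$. But $|\omega-1|=|p|^{1/\varphi(q)}$ tends to $1$ as $q$ grows, so $q$ is bounded.
\end{proof}

The third is Boxall's lemma \cite{Box95}, stated for $T/S$.

\begin{lemma}\label{lem:boxall}
Let $S\subset T$ be a $\Gal(K)$-stable subgroup. For all but finitely many $x\in T/S$ there is $\sigma\in\Gal(K)$ such that $\sigma x-x$ has order exactly $p$.
\end{lemma}
\begin{proof}
Enlarge $K$ so that $\Gal(K)$ fixes the $p^2$-torsion of $T/S$. By Lemma \ref{lem:fixed}, all but finitely many $x$ are moved by some $\sigma$. In $\End(T/S)\cong M_r(\IZ_p)$ we have $\sigma\equiv1\bmod p^2$, so $1+\sigma+\cdots+\sigma^{p-1}=pw$ with $w\equiv 1\bmod p$. Thus $\sigma^px-x=pw(\sigma x-x)$ with $w$ invertible. Replacing $\sigma$ by $\sigma^p$ therefore divides the order of $\sigma x-x$ by $p$, and we repeat this until the order is $p$.
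\end{proof}

We can now carry out the induction. A \emph{special coset} is a set $x+S\subset T$, where $S$ is a subgroup stable under $\Gal(L)$ for some $L$.

\begin{prop}\label{prop:main}
For every ideal $I\subset A$, the set $Z(I)$ is a finite union of special cosets, and the nonzero values of $d_I$ on $T$ are bounded below by a positive constant.
\end{prop}
\begin{proof}
Call $I$ \emph{good} if the conclusion holds. The saturation $I'=A\cap I[1/p]$ is finitely generated by Lemma \ref{lem:noether}, so $p^mI'\subset I\subset I'$ for some $m$. Then $|p|^md_{I'}\leq d_I\leq d_{I'}$, so $I$ is good if and only if $I'$ is. By Noetherian induction on saturated ideals, we may therefore assume that $I$ is saturated and that every strictly larger ideal is good. After enlarging $K$, we may also assume that $I$ is generated by elements of $R[[t]]$.

Let $S:=\{y\in T\mid\tau_yI\subset I\}$. This is a submonoid of the torsion group $T$, hence a subgroup, and so $\tau_yI=I$ for $y\in S$. Since $I$ is stable under $\Gal(K)$, so is $S$, and $d_I$ is a $\Gal(K)$-invariant function on $T/S$. Let $y_1,\ldots,y_s\in T$ represent the elements of order $p$ in $T/S$. The ideals
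$$I_j:=I+\tau_{y_j}I$$
strictly contain $I$, so they are good.

By Lemma \ref{lem:boxall} there is a finite union $E$ of cosets of $S$ such that every $x\in T\setminus E$ has a Galois conjugate in $x+y_j+S$ for some $j$. For this $j$ we have $d_I(x+y_j)=d_I(x)$, and hence
$$d_I(x)=\max\bigl(d_I(x),d_I(x+y_j)\bigr)=d_{I_j}(x).$$
On each of the cosets that make up $E$, the function $d_I$ is constant. So with finitely many exceptions every value of $d_I$ is a value of some $d_{I_j}$. Moreover, as $Z(I_j)\subset Z(I)$, the set $Z(I)$ is the union of the $Z(I_j)$ and of some of the cosets in $E$. Thus $I$ is good.
\end{proof}

To return to formal schemes, we only need the familiar fact that the closure of a subgroup is a subgroup. We include the verification.

\begin{lemma}\label{lem:closure}
Let $S\subset T$ be a $\Gal(L)$-stable subgroup and $J\subset\calO_L[[t]]$ the ideal of series vanishing on $S$. Then $H=\Spf(\calO_L[[t]]/J)$ is a flat formal subgroup of $\calF$ over $\calO_L$.
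\end{lemma}
\begin{proof}
The quotient by $J$ is torsion-free, and $H$ contains the origin and is stable under inversion. It remains to show, for $f\in J$, that $g:=f(F(t,u))$ lies in the ideal $J(t)+J(u)$ of $\calO_L[[t,u]]$.

Let $J_m$ be the ideal of the finite Galois-stable group $S[p^m]$. Then $B_m=\calO_L[[t]]/J_m$ is finite and free over $\calO_L$, and $B_m\otimes\Kbar$ is the ring of $\Kbar$-valued functions on $S[p^m]$. So $B_m\otimes B_m$ embeds in the functions on $S[p^m]\times S[p^m]$. Since $g$ vanishes on this set, $g\in J_m(t)+J_m(u)$ for all $m$. By Chevalley's lemma \cite[Lemma 7]{Che43}, a decreasing sequence of ideals with zero intersection in a complete Noetherian local ring eventually lies in any given power of the maximal ideal. Applying this to the ideals $J_m/J$, we see that $g$ lies in $J(t)+J(u)$ modulo every power of the maximal ideal of $\calO_L[[t,u]]$. Krull's intersection theorem concludes the proof.
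\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:strong}]
Apply Proposition \ref{prop:main} to $I_XA$. There is $\varepsilon>0$ such that every $x\in T$ with $d(X,x)<\varepsilon$ lies on $X$, and the torsion points on $X$ form a finite union of special cosets $x_i+S_i$. Choose $L$ such that $\Gal(L)$ fixes every $x_i$ and preserves every $S_i$. Let $H_i$ be the formal subgroup attached to $S_i$ by Lemma \ref{lem:closure}. For $f\in I_X$, the series $\tau_{x_i}f$ vanishes on $S_i$ and so belongs to the ideal of $H_i$. This says that $x_i+H_i\subset X$ as formal schemes over $\calO_L$, and Theorem \ref{thm:strong} follows.

If every $S_i$ is finite, then (1) of Theorem \ref{thm:main} holds. If some $S_i$ is infinite, then $X$ has infinitely many torsion points. Moreover $H_i$ is not finite over $\calO_L$, so its special fiber has positive dimension, and (2) holds. The two alternatives exclude each other because points of $X$ are at distance zero from $X$.
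\end{proof}

\section{Further remarks}\label{sec:remarks}
Theorem \ref{thm:main} asserts in particular that a subscheme which contains no torsion point is not approached by torsion points. This is not obvious even for a translate of a positive-dimensional formal subgroup by a point of infinite order. The proof in the arXiv version of \cite{Ser20} starts by assuming that $X$ passes through the origin, which presupposes a torsion point on $X$. We avoid this assumption by proving Lemma \ref{lem:fixed} for every $S$ and not only for $S=0$. In this way the lemma completes the proof of Theorem \ref{thm:main}, and is not an extra step needed only for Theorem \ref{thm:strong}.

We claim no novelty for the statements of the lemmas. Lemma \ref{lem:noether} is an integral form of the fact that $A[1/p]$ is Noetherian, for which see O. Gabber and F. Loeser \cite[Appendix A]{GL96} when $K$ is finite over $\IQ_p$. Lemma \ref{lem:fixed} can also be extracted from Tate's results on Galois submodules of Tate modules \cite[Section 4.2]{Tat67}, which the direct argument makes unnecessary.

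Finally, the subgroup in Theorem \ref{thm:main} cannot always be taken smooth. The following is a variant of an example of J.-P. Serre recorded in \cite[Section 4.2]{Tat67}. Let $\calG$ be a one-dimensional formal group of height two whose $p$-torsion is $K$-rational, and let $C_1\neq C_2$ be subgroups of order $p$. By work of J. Lubin \cite{Lub67}, the series $\phi_i=\prod_{c\in C_i}\tau_ct$ defines an isogeny $\calG\to\calG_i$ with kernel $C_i$. The image $X$ of $(\phi_1,\phi_2):\calG\to\calG_1\times\calG_2$ has infinitely many torsion points. Over any $\calO_L$, its coordinate ring is the two-dimensional domain $B=\calO_L[[\phi_1,\phi_2]]\subset\calO_L[[t]]$, so a positive-dimensional translate inside $X$ must equal $X$. Now $\calO_L[[t]]$ is finite of prime degree $p$ over $\calO_L[[\phi_1]]$, and $\phi_1$ is invariant under $C_1$ while $\phi_2$ is not. Hence $B$ and $\calO_L[[t]]$ have the same fraction field. But $t\notin B$, since $\phi_i\equiv t^p\bmod\pi_L$. So $B$ is not normal and $X$ is not smooth.

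\end{document}
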